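\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ab}{\mathbb A}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Centr}{Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Thin cuts and automorphisms of accessible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
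We give a short proof of Carette's criterion for the outer automorphism group of an accessible group $G$ to be finitely presented. The proof needs neither peak reduction nor the contractibility of a space of trees. Each positive weight on $G$ selects a splitting over finite groups, and the convexity of the set of weights makes $\Out(G)$ a retract of a finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}

This article is about finite presentations of $\Out(G)$ when $G$ is \emph{accessible}, that is, when $G$ can be built from finitely generated groups with at most one end by finitely many amalgams and HNN extensions over finite groups. All finitely presented groups are of this kind \cite{Du85}.

The pieces of $G$ contribute to $\Out(G)$ through relative automorphism groups. If $\Hc$ is a conjugation invariant family of subgroups of a group $\Gamma$, then $\Out_\Hc(\Gamma)$ denotes the group of outer automorphisms which take every member of $\Hc$ to a conjugate of itself. Our aim is a new proof of the following result.

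\begin{theorem}[{Carette \cite[Theorem 1.1]{Car}}]\label{thm:main}
Let $G=\pi_1(\Ab)$, where $\Ab$ is a finite reduced graph of groups whose edge groups are finite and whose vertex groups are finitely generated and have at most one end. Let $T$ be the Bass-Serre tree, $\Hc$ the family of its edge stabilizers, and $\Hc_v=\{H\in\Hc \mid H\subset G_v\}$. Assume that for every vertex $v$ of $T$:
\begin{enumerate}
\item\label{h1} for all $H\in\Hc_v$, the normalizer $\Norm_{G_v}(H)$ is finitely presented and has finitely generated center;
\item\label{h2} $\Out_{\Hc_v}(G_v)$ is finitely presented.
\end{enumerate}
Then $\Out(G)$ has a finite presentation.
\end{theorem}

Carette argues by induction on the number of edges. He passes to the normalizer of an edge group, then to a free product, and there he adapts Gilbert's peak reduction \cite{Gil}. A second proof can be assembled from the theory of deformation spaces, on the model of Culler and Vogtmann \cite{CV}; see \cite{GLfree} for free products. The relevant space of trees is contractible \cite{Clay,GLdef}, it retracts onto a cocompact spine \cite{GLdef,GLvf}, and the stabilizers are known \cite{BJ,Lev}. The deep step there is contractibility, which rests on Skora's deformation of morphisms between metric trees and on the continuity of that deformation.

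The proof below does without both peak reduction and contractibility. We also let $\Out(G)$ act on a complex of trees, but we never show that this complex is simply connected, or even connected. A positive weight on $G$ gives a capacity to each almost invariant subset of $G$, or \emph{cut}. The cuts which cannot be built from cuts of smaller capacity form a tree, and a small change of the weight can only collapse this tree. Straight segments of weights therefore give paths in the complex, and triangles give homotopies. This suffices to exhibit $\Out(G)$ as a retract of a finitely presented group. All edge groups are handled at once, and nothing is assumed about automorphisms of free groups or free products. Beyond basic facts on ends and Bass-Serre theory, we quote only the construction of a tree from nested sets and Brown's theorem on actions on simply connected complexes.

Several ingredients are old, and are proved here to keep the argument complete. Thin cuts are due to Dicks and Dunwoody \cite[Chapter II]{DD}; Dunwoody treats networks with capacities in \cite{Du16}. Counting pairs of points at all distances in order to get a strict inequality is an idea of Bergman \cite{Ber}, which Bowditch \cite{Bow}, following Dunwoody, uses to produce nested generating sets. Lemma~\ref{lem:nested} is this argument with real weights. Lemma~\ref{lem:fg} and the count of connected cuts in Lemma~\ref{lem:finite} are classical \cite{Du79,Du82,TW}. Lemmas~\ref{lem:reduced} and~\ref{lem:cocompact} are versions of results of Guirardel and Levitt (\cite[Section 7]{GLdef}, \cite[Section 3]{GLvf}), and Lemma~\ref{lem:stab} follows Bass and Jiang \cite{BJ} and Levitt \cite{Lev}. What appears to be new is to let the weight vary and to deduce a retraction.

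Section~\ref{sec:prelim} collects what we need about trees and cuts. Section~\ref{sec:thin} attaches a tree to each weight; its outcome is Proposition~\ref{prop:main}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:fp}. We do not discuss Carette's separate characterization of the groups with finite $\Out(G)$.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of Theorem~\ref{thm:main}. If $\Ab$ has no edge, then hypothesis~\eqref{h2} is the conclusion, so we assume that $\Ab$ has $m\geq1$ unoriented edges. Note that $G$ is finitely generated. We write $i_g$ for the map $x\mapsto gxg\inv$, and use $\Centr$ for centers and centralizers.

\subsection{Trees}

Our reference for Bass-Serre theory is \cite{Ser}. A \emph{$G$-tree} will be a simplicial tree on which $G$ acts without inversions, with finitely many orbits of edges and with finite edge stabilizers. A \emph{collapse} contracts an invariant set of edges. An automorphism $\varphi$ turns a $G$-tree $S$ into the $G$-tree $\varphi S$, on which $g$ acts as $\varphi\inv(g)$ acts on $S$. Thus $\Out(G)$ acts on isomorphism classes of $G$-trees.

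A finitely generated group with at most one end does not split over a finite subgroup, so the vertex stabilizers of $T$ are elliptic in every $G$-tree. Call a $G$-tree \emph{admissible} if its vertex stabilizers are elliptic in $T$, or equivalently in every $G$-tree. This property is preserved by $\Aut(G)$, and holds for any $G$-tree having an admissible collapse. Two admissible trees have the same elliptic subgroups, so there are equivariant maps in both directions between their vertex sets.

We reserve the word \emph{reduced} for admissible trees in which $x$ and $y$ lie in the same orbit whenever an edge $e=[x,y]$ satisfies $G_e=G_x$. The tree $T$ is reduced. Contracting the orbit of an edge which violates the condition creates no new vertex stabilizer, so every admissible tree has a reduced collapse. A reduced tree has no leaf: the neighbor of a leaf would be a translate of it, and the tree would be a single inverted edge.

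\begin{lemma}\label{lem:reduced}
Let $S$ be reduced and $S'$ admissible. Every edge stabilizer of $S$ is an edge stabilizer of $S'$, and $S$ has at most as many orbits of edges as $S'$. In particular $\Hc$ is invariant under $\Aut(G)$.
\end{lemma}

\begin{proof}
Take equivariant maps $f:VS\to VS'$ and $f':VS'\to VS$, and put $h=f'f$. Suppose that $e=[x,y]$ is an edge of $S$ such that $G_e$ is not an edge stabilizer of $S'$. Each edge $[z,z']$ of $[f(x),f(y)]$ is then fixed by a group of order greater than $|G_e|$, and so is $[f'(z),f'(z')]$. Hence $[h(x),h(y)]$ contains no translate of $e$. If $y=tx$ with $t\in G$, then $t$ is hyperbolic with axis $\bigcup_k t^ke$, and $[h(x),th(x)]$ contains an edge of this axis, a contradiction. Otherwise $G_x$ and $G_y$ are larger than $G_e$. As they fix $[x,h(x)]$ and $[h(y),y]$ respectively, we get a path from $x$ to $y$ avoiding $e$, again a contradiction.

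If a vertex stabilizer $G_x$ of $S$ fixes a neighbor $y$ of $x$, then $G_x$ is finite and $y\in Gx$, so $G_y=G_x$. Following the segment $[x,h(x)]$, we find that $h(x)\in Gx$. Thus $f$ is injective on orbits of vertices. This gives the inequality for edges, because $S/G$ and $S'/G$ have the same fundamental group, namely the quotient of $G$ by the subgroup generated by the elliptic elements. For the last assertion take $S=\varphi T$ and $S'=T$.
\end{proof}

\subsection{Cuts}

Fix a finite symmetric generating set of $G$, with word length $|g|$. For $r\geq1$ let $X_r$ be the graph with vertex set $G$ and edges $\{x,xg\}$, where $0<|g|\leq r$. For $A\subset G$ put $A^*=G\setminus A$, let $\delta_rA$ be the set of edges of $X_r$ between $A$ and $A^*$, and write $\delta=\delta_1$. We call $A$ a \emph{cut} if $\delta A$ is finite, and a \emph{proper} cut if moreover $A\neq\emptyset,G$. For all $g\in G$,
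\begin{equation}\label{eq:count}
\#\{x\in A\mid xg\notin A\}\leq |g|\,|\delta A|.
\end{equation}
Indeed, the path from $x$ to $xg$ spelling a fixed shortest word for $g$ leaves $A$, and $x$ is determined by the step and the edge at which it first does so.

Thus $A$ is a cut if and only if the left side of \eqref{eq:count} is finite for all $g$. The cuts therefore form a Boolean algebra $\Cc$ on which $\Aut(G)$ acts. The word \emph{generated}, applied to cuts, refers to finite Boolean operations. The group $G$ acts on $\Cc$ by left translation. A proper cut $A$ has finite stabilizer, since $\delta A$ is finite and nonempty.

Fix a vertex $o$ of $T$. For an oriented edge $e$ of $T$, let $A_e$ be the set of $x\in G$ such that $e$ points towards $xo$. It is a cut: it separates $x$ from $xg$ only if $x\inv e$ lies in $[o,go]$, which for given $g$ happens for finitely many $x$.

\begin{lemma}\label{lem:fg}
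The cuts $A_e$ and the singletons generate $\Cc$.
\end{lemma}

\begin{proof}
Let $A$ be a cut and $v\in VT$. Applying \eqref{eq:count} to a finite symmetric generating set of $G_v$, we see that only finitely many cosets $gG_v$ meet both $A$ and $A^*$. As $G_v$ has at most one end, each of them meets $A$ or $A^*$ in a finite set. So $A$ differs by a finite set from a union of cosets $gG_v$. Do this for one $v$ in each orbit, and let $Y\subset VT$ consist of the corresponding vertices $gv$. The set $Y_v=\{g\mid gv\in Y\}$ differs from $A$ by a finite set for the chosen vertices, hence for all vertices, since $Y_{hv}=Y_vh\inv$. Each edge $[v,w]$ therefore has only finitely many translates with exactly one endpoint in $Y$. So finitely many edges of $T$ leave $Y$, and the corresponding cuts $A_e$ generate $Y_o$.
\end{proof}

\subsection{Systems of cuts}

The \emph{corners} of two cuts $A,B$ are $A\cap B$, $A\cap B^*$, $A^*\cap B$ and $A^*\cap B^*$. The cuts are \emph{nested} if some corner is empty.

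\begin{definition}
A \emph{system} is a set of pairwise nested proper cuts which is closed under complements and is a finite union of $G$-orbits.
\end{definition}

By \eqref{eq:count}, two elements of $G$ are separated by finitely many members of a system $\Ec$. Dunwoody's construction (\cite{Du79}, \cite[Section II.1]{DD}) therefore gives a tree whose edges are the pairs $\{A,A^*\}\subset\Ec$, with a map $\pi$ from $G$ to its vertices, such that $\{A,A^*\}$ separates $\pi(x)$ from $\pi(y)$ exactly when $A$ separates $x$ from $y$. The construction is natural, and removing pairs from $\Ec$ contracts the corresponding edges.

Subdividing the edges inverted by $G$, we obtain a $G$-tree $T(\Ec)$. Its collapses are the trees of the subsystems of $\Ec$, and $T(\varphi\Ec)\cong\varphi T(\Ec)$ for $\varphi\in\Aut(G)$. We say that $\Ec$ is \emph{reduced} if $T(\Ec)$ is.

\begin{lemma}\label{lem:admissible}
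A system $\Ec$ which generates $\Cc$ contains a reduced system.
\end{lemma}

\begin{proof}
Choose finite sets $\Ec_e\subset\Ec$ generating the cuts $A_e$, with $\Ec_{ge}=g\Ec_e$; this is possible since $G_e$ is finite. As stabilizers are finite and there are finitely many orbits, there is $k$ such that each cut lies in $\Ec_e$ for at most $k$ edges $e$. If $e$ lies in $[o,go]$, then $A_e$ separates $1$ from $g$, and so does some member of $\Ec_e$. Hence $d(o,go)\leq 2k\,d(\pi(1),g\pi(1))$. A vertex stabilizer of $T(\Ec)$ thus has a bounded orbit in $T$, and is elliptic in $T$. So $T(\Ec)$ is admissible, and has a reduced collapse.
\end{proof}

\section{The structure of thin cuts}\label{sec:thin}

\subsection{Weights}

A \emph{weight} is a function $\mu:G\to(0,\infty)$ with $\mu(g\inv)=\mu(g)$ and $\sum_g\mu(g)|g|<\infty$, for instance $\mu(g)=q^{-|g|}$ with $q$ large. The weights form a convex set. Automorphisms are Lipschitz for the word length, so $\Aut(G)$ acts affinely on this set by $\varphi\mu=\mu\circ\varphi\inv$. For disjoint sets $P,Q\subset G$ and a cut $A$, put
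\[ \mu(P,Q)=\sum_{x\in P,\ y\in Q}\mu(x\inv y),\qquad c_\mu(A)=\mu(A,A^*). \]
The \emph{capacity} $c_\mu(A)$ is finite by \eqref{eq:count}. It is linear in $\mu$, and $c_\mu(A)=c_\mu(A^*)=c_\mu(gA)=c_{\varphi\mu}(\varphi A)$.

\begin{definition}
A proper cut is \emph{$\mu$-thin} if it is not generated by cuts of strictly smaller capacity. The set of $\mu$-thin cuts is denoted by $\Ec_\mu$.
\end{definition}

\begin{lemma}\label{lem:nested}
Any two $\mu$-thin cuts are nested.
\end{lemma}

\begin{proof}
Suppose that $A,B\in\Ec_\mu$ have four nonempty corners, with $c_\mu(A)\leq c_\mu(B)$. If $P,Q$ are opposite corners and $P',Q'$ are the other two, then
\begin{equation}\label{eq:corner}
c_\mu(P)+c_\mu(Q)=c_\mu(A)+c_\mu(B)-2\mu(P',Q')<c_\mu(A)+c_\mu(B).
\end{equation}
Each of $B,B^*$ is the union of two corners, so by thinness each contains a corner of capacity at least $c_\mu(B)$. By \eqref{eq:corner} these two corners are not opposite, so their union is $A$ or $A^*$, say $A$. But $A^*$ contains a corner of capacity at least $c_\mu(A)$. It is opposite to one of the previous two, which contradicts \eqref{eq:corner}.
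\end{proof}

\subsection{Cuts of bounded capacity}

\begin{lemma}\label{lem:finite}
Let $\Delta$ be the convex hull of finitely many weights, and let $n>0$. There is a finite union $\Fc$ of $G$-orbits of cuts such that, for all $\mu\in\Delta$, every cut $A\notin\Fc$ with $c_\mu(A)\leq n$ is generated by members of $\Fc$ of capacity less than $c_\mu(A)$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ and then $r\geq1$ so that, for all $\mu\in\Delta$,
\[ \mu(g)\geq\eps \text{ when } |g|=1,\qquad \frac n\eps\sum_{|g|>r}\mu(g)|g|<\eps. \]
Then $c_\mu(A)\leq n$ implies $|\delta A|\leq n/\eps$. Let $\Fc$ be the set of proper cuts $A$ such that $|\delta A|\leq n/\eps$ and both $A$ and $A^*$ span connected subgraphs of $X_r$.

Up to translation, a cut $A\in\Fc$ separates $1$ from a generator $s$. Then $\delta_rA$ is an inclusion-minimal set of edges separating $1$ from $s$ in $X_r$. It determines $\{A,A^*\}$, and its size is bounded by \eqref{eq:count}. Now in any graph, two vertices are separated by only finitely many minimal sets of at most $k$ edges. This is clear if no path joins them. Otherwise each such set contains an edge of one fixed path, and we delete that edge and use induction on $k$. So $\Fc$ has finitely many orbits.

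We prove the stated property by induction on $|\delta A|$. The cuts $\emptyset$ and $G$ are generated by the empty family. Let $A\notin\Fc$ be proper, with $c_\mu(A)\leq n$. Replacing $A$ by $A^*$ if necessary, write $A=A_1\sqcup A_2$, where $A_1,A_2$ are nonempty and no edge of $X_r$ joins them. Then $\delta A=\delta A_1\sqcup\delta A_2$, both parts are nonempty, and \eqref{eq:count} gives
\[ c_\mu(A)-c_\mu(A_1)=\mu(A_2,A^*)-\mu(A_1,A_2)\geq \eps-|\delta A_1|\sum_{|g|>r}\mu(g)|g|>0. \]
Likewise $c_\mu(A_2)<c_\mu(A)$. Each $A_i$ either lies in $\Fc$ or is covered by the induction hypothesis.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:main}
For every weight $\mu$, the set $\Ec_\mu$ is a system containing a reduced system, and $\Ec_{\varphi\mu}=\varphi\Ec_\mu$ for $\varphi\in\Aut(G)$. If $\mu$ lies in the convex hull $\Delta$ of finitely many weights, then $\Ec_\nu\subset\Ec_\mu$ for all $\nu$ in a neighborhood of $\mu$ in $\Delta$.
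\end{proposition}

\begin{proof}
Equivariance is clear, as is invariance under complements and translations. By Lemma~\ref{lem:fg}, finitely many orbits of cuts generate $\Cc$. Let $n$ bound their capacities for all weights in $\Delta$, and take $\Fc$ from Lemma~\ref{lem:finite}. For $\nu\in\Delta$, a $\nu$-thin cut has capacity at most $n$, so $\Ec_\nu\subset\Fc$. With Lemma~\ref{lem:nested}, this shows that $\Ec_\mu$ is a system.

By Lemma~\ref{lem:finite}, the members of $\Fc$ of $\mu$-capacity at most $n$ generate $\Cc$, and each of them is either thin or generated by members of $\Fc$ of smaller capacity. As $c_\mu$ takes finitely many values on $\Fc$, it follows that $\Ec_\mu$ generates $\Cc$. So Lemma~\ref{lem:admissible} applies.

Finally, a cut in $\Fc\setminus\Ec_\mu$ is generated by finitely many cuts of smaller $\mu$-capacity. These strict inequalities persist for $\nu$ near $\mu$, and there are only finitely many orbits in $\Fc$ to consider.
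\end{proof}

\section{Finite presentation for $\Out(G)$}\label{sec:fp}

Finite presentability is invariant under commensurability, and is inherited by extensions and by quotients by normal closures of finite sets. In particular it passes to retracts, since the kernel of a retraction $\rho$ is normally generated by the elements $x\inv\rho(x)$ with $x$ a generator. We also use the following standard result.

\begin{theorem}[{Brown \cite[Theorem 4]{Bro}}]\label{thm:brown}
A group is finitely presented if it acts on a simply connected simplicial complex with finitely many orbits of simplices and finitely presented simplex stabilizers.
\end{theorem}

\subsection{The complex $K$}

Consider the isomorphism classes of admissible trees which have no leaf, at most $3m$ orbits of edges, and all edge stabilizers in $\Hc$. They are partially ordered by collapse. Let $K$ be the simplicial complex of chains in this poset. The group $\Out(G)$ acts on $K$ by Lemma~\ref{lem:reduced}.

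If $S$ is such a tree and $x\in VS$, then
\begin{equation}\label{eq:vertex}
\text{$G_x$ belongs to $\Hc$ or is a vertex stabilizer of $T$.}
\end{equation}
Indeed $G_x\subset G_y\subset G_{x'}$ for some $y\in VT$ and $x'\in VS$. Either $x'=x$, or $G_x$ is the stabilizer of the first edge of $[x,x']$.

\begin{lemma}\label{lem:cocompact}
$K$ has finitely many $\Out(G)$-orbits of simplices.
\end{lemma}

\begin{proof}
For $y\in VT$, each member of $\Hc_y$ fixes an edge at $y$, so $\Hc_y$ consists of finitely many $G_y$-conjugacy classes. Consider the quotient graph of groups of a vertex $S$ of $K$. By \eqref{eq:vertex} there are finitely many possibilities for the graph, for the edge and vertex groups, and for the boundary monomorphisms up to conjugation in the vertex groups. These data determine the fundamental group with its action on the Bass-Serre tree, so they determine $S$ up to $\Aut(G)$. Finally, each $S$ has finitely many collapses.
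\end{proof}

\begin{lemma}\label{lem:stab}
The stabilizer in $\Out(G)$ of a simplex of $K$ is finitely presented.
\end{lemma}

\begin{proof}
The stabilizer of a chain has finite index in that of its largest tree, so we consider a single tree $S$. Let $\widehat G$ be the group of pairs $(\varphi,f)\in\Aut(G)\times\Aut(S)$ such that $f(gx)=\varphi(g)f(x)$ for all $g,x$ and $f$ preserves each orbit of oriented edges. Let $Q$ be its quotient by the pairs $(i_g,g)$. The image of $Q\to\Out(G)$ has finite index in the stabilizer of $S$, and the kernel is represented by pairs $(\id,f)$. Such an $f$ moves points a bounded distance, so it fixes every end. As $S$ has no leaf, $f$ is trivial unless $S$ is a line. In either case the kernel is finitely generated, and it suffices to show that $Q$ is finitely presented.

Let $\Bb$ be the quotient graph of groups of $S$ and $\Pi$ its fundamental groupoid. It is generated by the vertex groups $\Bb_v$ and the oriented edges $e$, with relations $\bar e=e\inv$ and $\alpha_e(c)e=e\alpha_{\bar e}(c)$, where $\alpha_e$ embeds $\Bb_e$ in the group at the origin of $e$. Let $C_e$ be the image of $\alpha_e$. If $e$ goes from $v$ to $w$, then $C_e=\Bb_v\cap e\Bb_we\inv$. For a base vertex $u$ we have $G=\Pi(u,u)$, the vertices of $S$ are the cosets $p\Bb_v$ with $p\in\Pi(u,v)$, and the edges above $e$ are the $[p\Bb_v,pe\Bb_w]$.

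Let $P$ be the set of tuples $(\varphi_v,a_e)$, with $\varphi_v\in\Aut(\Bb_v)$ and $a_e$ in the group at the origin of $e$, for which
\[ \theta|_{\Bb_v}=\varphi_v,\qquad \theta(e)=a_e\,e\,a_{\bar e}\inv \]
defines an automorphism $\theta$ of $\Pi$. It is a group under $(\varphi_v,a_e)(\varphi'_v,a'_e)=(\varphi_v\varphi'_v,\varphi_v(a'_e)a_e)$. Restricting $\theta$ to $G$ and setting $f(p\Bb_v)=\theta(p)\Bb_v$ gives a homomorphism $P\to\widehat G$. The \emph{inner} tuples, those with $\varphi_v=i_{b_v}$ and $a_e=b_v$ for all $e$ starting at $v$, form a normal subgroup $I$ with trivial image in $Q$.

\emph{The map $P/I\to Q$ is onto.} Represent an element of $Q$ by a pair $(\varphi,f)$ such that $f$ fixes the vertex $\Bb_u$. Choose $p_v,p'_v\in\Pi(u,v)$ with $f(p_v\Bb_v)=p'_v\Bb_v$ and $p_u=p'_u=1$. For $q\in\Pi(v,w)$ put $\theta(q)=(p'_v)\inv\varphi(p_vqp_w\inv)p'_w$. This automorphism of $\Pi$ extends $\varphi$ and satisfies $f(p\Bb_v)=\theta(p)\Bb_v$ for all $p$. As $f$ is a bijection preserving the orbits of oriented edges, $\theta(\Bb_v)=\Bb_v$ and $\theta(e)\in\Bb_ve\Bb_w$. So $\theta$ comes from a tuple.

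\emph{Its kernel is finite.} If a tuple maps to $(i_g,g)$, then for $p\in\Pi(u,v)$ we have $\theta(p)=gpb_v\inv$ with $b_v\in\Bb_v$. The element $b_v$ does not depend on $p$, since $\theta|_G=i_g$. Hence $\theta(q)=b_vqb_w\inv$ for all $q\in\Pi(v,w)$. Modulo $I$ we may thus assume that $\theta=\id$, which forces $\varphi_v=\id$ and $a_e\in C_e$.

\emph{The group $P/I$ is finitely presented.} From $C_e=\Bb_v\cap e\Bb_we\inv$ we get $\varphi_v(C_e)=a_eC_ea_e\inv$. So the maps $i_{a_e}\inv\varphi_v$ define a homomorphism from $P/I$ to the finite group $\prod_e\Aut(C_e)$. Any tuple with $\varphi_v=i_{a_e}$ on each $C_e$ respects the relations of $\Pi$, as does its inverse, and so lies in $P$. The kernel of this homomorphism is therefore a direct product of groups $M_v$, one for each vertex, with exact sequences
\[ 1\to\Big(\prod_{e\text{ starting at }v}\Centr_{\Bb_v}(C_e)\Big)\Big/\Centr(\Bb_v)\to M_v\to O_v\to1. \]
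Here $\Centr(\Bb_v)$ is embedded diagonally, and $O_v\subset\Out(\Bb_v)$ consists of the classes which act on each $C_e$ as a conjugation.

If $\Bb_v$ is finite, so is $M_v$. Otherwise \eqref{eq:vertex} identifies $\Bb_v$ with $G_y$ for some $y\in VT$, and each $C_e$ with a member of $\Hc_y$. The centralizer of $C_e$ in $G_y$ has finite index in its normalizer, and the center of this normalizer contains $\Centr(G_y)$. So the left term is finitely presented by hypothesis~\eqref{h1}. By Lemma~\ref{lem:reduced}, each $H\in\Hc_y$ fixes an edge of $S$, hence an edge at the vertex with stabilizer $G_y$. Thus $H$ is conjugate in $G_y$ into some $C_e$, and $O_v\subset\Out_{\Hc_y}(G_y)$. The index is finite because the groups $\Aut(C_e)$ are finite. So $O_v$ is finitely presented by hypothesis~\eqref{h2}, and so is $M_v$.
\end{proof}

\subsection{The retraction}

We write $\simeq$ for homotopy of paths relative to their endpoints.

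\begin{lemma}\label{lem:paths}
There are a vertex $z$ of $K$ and paths $p_\varphi$ in $K$ from $z$ to $\varphi z$, for $\varphi\in\Aut(G)$, such that $p_{\varphi\psi}\simeq p_\varphi\cdot\varphi p_\psi$ for all $\varphi,\psi$.
\end{lemma}

\begin{proof}
Let $L$ be the complex whose simplices are the sets of at most three reduced systems whose union is a system. The tree of such a union is admissible, and each of its edges survives in one of at most three reduced collapses. So it has no leaf, and it is a vertex of $K$ by Lemma~\ref{lem:reduced}. This defines an $\Aut(G)$-equivariant simplicial map from the barycentric subdivision of $L$ to $K$. It is therefore enough to find the paths in $L$.

A \emph{marked weight} is a pair $(\mu,\Rc)$, where the \emph{mark} $\Rc$ is a reduced system contained in $\Ec_\mu$. Call a set of weights \emph{small} if the corresponding sets $\Ec_\mu$ all lie in one system. Any three marks of weights in a small set span a simplex of $L$. By Proposition~\ref{prop:main} every weight can be marked. By the same proposition and compactness, every sufficiently fine subdivision of a segment or a triangle of weights has small closed cells.

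Given marked weights $a$ and $b$, cut the straight segment between their weights into small subsegments, and mark the division points. The marks form an edge path $p(a,b)$ in $L$. Its homotopy class is unchanged when a marked division point is inserted, possibly at the same place as an old one. Any two choices have a common refinement, so this class depends only on $a$ and $b$. In particular $\varphi p(a,b)\simeq p(\varphi a,\varphi b)$.

Given a third marked weight $c$, cut the (possibly degenerate) triangle spanned by the three weights into small triangles, and mark the new vertices. We get a simplicial map from a disc to $L$, which shows that $p(a,c)\simeq p(a,b)\cdot p(b,c)$. Now fix $a$ and put $p_\varphi=p(a,\varphi a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $z$ and $p_\varphi$ from Lemma~\ref{lem:paths}. The component $K_0$ of $z$ in $K$ is invariant under $\Out(G)$. Let $\Gamma$ be the group of pairs $(\gamma,[p])$, where $\gamma\in\Out(G)$ and $[p]$ is a homotopy class of paths from $z$ to $\gamma z$, with product
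\[ (\gamma,[p])\,(\gamma',[p'])=(\gamma\gamma',[p\cdot\gamma p']). \]
It is an extension of $\Out(G)$ with kernel $\pi_1(K_0,z)$, and it acts on the universal cover of $K_0$ by $(\gamma,[p])[q]=[p\cdot\gamma q]$. This action has the same quotient and the same stabilizers as that of $\Out(G)$ on $K_0$. By Lemmas~\ref{lem:cocompact} and~\ref{lem:stab} and Theorem~\ref{thm:brown}, the group $\Gamma$ is finitely presented.

Write $\hat\varphi$ for the outer class of $\varphi$. Lemma~\ref{lem:paths} says that $\sigma(\varphi)=(\hat\varphi,[p_\varphi])$ defines a homomorphism $\sigma:\Aut(G)\to\Gamma$. Let $N$ be the normal closure of $\sigma(\Inn(G))$. Since $G$ is finitely generated, $\Gamma/N$ is finitely presented. The projection $\Gamma\to\Out(G)$ factors through $\Gamma/N$, and $\sigma$ induces a section $\Out(G)\to\Gamma/N$. So $\Out(G)$ is a retract of $\Gamma/N$, and is finitely presented.
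\end{proof}

\begin{remark}
Hypotheses~\eqref{h1} and~\eqref{h2} enter only in the last paragraph of the proof of Lemma~\ref{lem:stab}. That paragraph shows that the condition on the centers of the normalizers may be replaced by its consequence that each $\Centr(G_v)$ is finitely generated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} H. Bass and R. Jiang, \emph{Automorphism groups of tree actions and of graphs of groups}, J. Pure Appl. Algebra \textbf{112} (1996), 109--155.

\bibitem{Ber} G. M. Bergman, \emph{On groups acting on locally finite graphs}, Ann. of Math. (2) \textbf{88} (1968), 335--340.

\bibitem{Bow} B. H. Bowditch, \emph{Groups acting on Cantor sets and the end structure of graphs}, Pacific J. Math. \textbf{207} (2002), 31--60.

\bibitem{Bro} K. S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra \textbf{32} (1984), 1--10.

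\bibitem{Car} M. Carette, \emph{The automorphism group of accessible groups}, arXiv:0810.0043.

\bibitem{Clay} M. Clay, \emph{Contractibility of deformation spaces of $G$-trees}, Algebr. Geom. Topol. \textbf{5} (2005), 1481--1503.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Du79} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem{Du82} M. J. Dunwoody, \emph{Cutting up graphs}, Combinatorica \textbf{2} (1982), 15--23.

\bibitem{Du85} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{Du16} M. J. Dunwoody, \emph{Structure trees, networks and almost invariant sets}, arXiv:1601.06965.

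\bibitem{Gil} N. D. Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. (3) \textbf{54} (1987), 115--140.

\bibitem{GLdef} V. Guirardel and G. Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. \textbf{1} (2007), 135--181.

\bibitem{GLfree} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. (3) \textbf{94} (2007), 695--714.

\bibitem{GLvf} V. Guirardel and G. Levitt, \emph{Vertex finiteness for splittings of relatively hyperbolic groups}, arXiv:1311.2835.

\bibitem{Lev} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{TW} C. Thomassen and W. Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

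\end{thebibliography}

\end{document}
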